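# A short proof of recurrence and transience for Delaunay, Gabriel and Voronoi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousselle proved that random walks on the Delaunay graph, the Gabriel graph and the Voronoi skeleton of a suitable point process in $\mathbb R^d$ are recurrent for $d=2$ and transient for $d\ge3$. We give a short proof that treats the three graphs together. After one geometric lemma, recurrence follows from a single test function. Transience follows from the planar Peierls argument in a randomly rotated wedge. The proof needs fewer hypotheses, and it also gives transience for stationary determinantal processes.

## 1. Introduction

Let $N$ be a simple point process, that is, a random locally finite subset of $\mathbb R^d$, with $d\ge2$. Write $N(A)=\#(N\cap A)$, and let $B(a,t)$ be the closed ball of centre $a$ and radius $t$. The Voronoi cell with nucleus $x\in N$ is
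$$\operatorname{Vor}(x)=\{p:|p-x|=\operatorname{dist}(p,N)\}.$$
Throughout, $G$ is one of the following graphs.

- The **Delaunay graph** joins $x,y\in N$ if their cells share a $(d-1)$-dimensional face.
- The **Gabriel graph** joins $x,y\in N$ if the open ball with diameter $[x,y]$ misses $N$.
- The **Voronoi skeleton** consists of the vertices and edges of the cells.

We view an edge $e$ as a segment of length $|e|$. Given conductances $C(e)>0$, the random walk on $(G,C)$ leaves a vertex along $e$ with probability proportional to $C(e)$.

### The known result

Consider the following conditions, where the $c_i$ are positive constants and $t,t'$ are large.

- **(V)** $\mathbb P(N([0,t]^d)=0)\le\exp(-c_1t^d)$.
- **(D)** If $d=2$, then $\mathbb P(N([0,t]\times[0,t'])\ge c_2tt')\le\exp(-c_3tt')$. If $d\ge3$, then $\mathbb P(N([0,t]^d)\ge n)\le\exp(c_4t^d-n)$ for all $n>0$.
- **(FR)** For some $k$, the restrictions of $N$ to any two Borel sets at distance at least $k$ are independent.
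- **(ND)** Almost surely, $N$ contains no infinite sequence $(x_n)$ with $|x_{n+1}-x_n|$ strictly decreasing.

**Theorem A** (Rousselle [15, Theorems 1 and 2]). *Let $N$ be stationary and almost surely in general position, and assume (V) and (D).*

1. *If $d=2$ and $C$ is bounded above, then $(G,C)$ is almost surely recurrent.*
2. *Let $d\ge3$. Assume (FR) and, for the Gabriel graph, also (ND). If $C$ is bounded away from zero, or is a positive decreasing function of edge length, then $(G,C)$ is almost surely transient.*

*Both conclusions hold for homogeneous Poisson, Matérn cluster and Matérn hardcore (I and II) processes. The first also holds for stationary determinantal processes.*

Simple random walk on the Poisson–Delaunay graph was treated earlier by Addario-Berry and Sarkar [1].

In [15], recurrence is proved by a network reduction and four estimates on edges crossing squares. Transience uses separate block constructions for the Voronoi and Gabriel graphs, and an inductive construction of descending chains. It then invokes three theorems: Liggett–Schonmann–Stacey domination [12], the Grimmett–Kesten–Zhang theorem on transience of percolation clusters [8], and preservation of transience under rough embeddings.

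The theorem of [8] has other proofs [3, 14], but I know of no other proof of Theorem A in full. Recent resistance estimates for the Poisson case [2] also go through a comparison with Bernoulli percolation.

### What is new

All cubes below are closed and axis-parallel, with integer side. A cube $Q$ of side $s$ is **defective** if $N(Q)=0$ or $N(Q)>s^{d+1}$. A function of $s$ is **negligible** if it is $o(s^{-\kappa})$ for every $\kappa$. Our hypothesis is:

> **(H)** There is a negligible function $\delta$ such that, for all $s,n\ge1$, any $n$ cubes of side $s$ at mutual distances at least $s$ are all defective with probability at most $\delta(s)^n$.

Write **(H₁)** for the same condition with $n=1$ only.

**Theorem B.** *Under (H₁), the graph $G$ is almost surely connected and locally finite. Moreover:*

1. *If $d=2$ and (H₁) holds, then almost surely $(G,C)$ is recurrent for every $C$ that is bounded above.*
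2. *If $d\ge3$ and (H) holds, then almost surely $(G,C)$ is transient for every $C$ such that $\inf\{C(e):|e|\le t\}>0$ for all $t$.*

Section 6 deduces Theorem A from Theorem B. The main contribution is the simpler proof. It uses none of the three theorems above, nor any other result on percolation in dimension greater than two. Apart from elementary properties of convex polytopes, it rests on the two textbook facts in Section 2.

The statement is also stronger. General position and (ND) are not needed. Transience holds for stationary determinantal processes, a case left open at the end of [15].

Several ingredients are known.

- Paths minimizing the sum of squared steps use Gabriel edges (see [5]). Confining such paths through bounds on the number of points is an idea from [4, 15].
- Logarithmic test functions are a classical route to recurrence. See [9] for Dirichlet energy methods on random planar graphs, and [6] for Delaunay moment bounds related to Lemma 3.
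- Averaging over a random ray is a standard proof that $\mathbb Z^3$ is transient [13, Chapter 2].
- Percolation in thin planar wedges was studied in [7].

Combining the last two ideas is what replaces [8] and [12].

## 2. Two classical facts

**Planar duality** [11, Chapter 2]. Declare each site of $\mathbb Z^2$ open or closed. A $*$-path is a path whose steps have $\ell^\infty$-length one. If the origin is open and its nearest-neighbour open cluster is finite, then a $*$-circuit of closed sites surrounds the origin. In particular, a self-avoiding $*$-path of closed sites joins the positive horizontal half-axis to the negative one.

**Dirichlet's principle** [13, Chapter 2]. For a function $f$ on the vertices and an edge $e=xy$, put $|df(e)|=|f(x)-f(y)|$. The energy of $f$ is
$$\mathcal E(f)=\sum_eC(e)|df(e)|^2.$$
A connected, locally finite network is recurrent if and only if, for every finite vertex set $F$, there are finitely supported $[0,1]$-valued functions that equal $1$ on $F$ and have arbitrarily small energy.

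We use the following well-known reformulation. Call $f\ge0$ **proper** if every set $\{f\le t\}$ is finite.

**Lemma 1.** *A connected, locally finite network is recurrent if and only if it has a proper function of finite energy.*

*Proof.* Given such an $f$, the function $\min\{1,(2-f/t)^+\}$ has finite support, equals $1$ on $\{f\le t\}$, and has energy at most $\mathcal E(f)/t^2$. Let $t\to\infty$.

Conversely, exhaust the vertices by finite sets $F_1\subset F_2\subset\cdots$. Choose $g_n$ for $F_n$ as in Dirichlet's principle, with $\mathcal E(g_n)\le4^{-n}$. Then $f=\sum_n(1-g_n)$ is finite and proper, and $\mathcal E(f)^{1/2}\le\sum_n2^{-n}$. ∎

## 3. Local geometry

For an integer scale $s\ge2$, put
$$r=ds,\qquad m=(4d+2)^ds^{d+1},\qquad L=5mr,\qquad M=(8L+2)^d.$$
All four are polynomials in $s$. A ball $B(a,4L)$ meets at most $M$ of the grid cubes $sz+[0,s]^d$, $z\in\mathbb Z^d$. Call $a\in\mathbb R^d$ **good** at scale $s$ if none of these cubes is defective, and **bad** otherwise.

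A grid cube has diameter less than $r$, and a ball of radius $2r$ meets at most $(4d+2)^d$ grid cubes. So if $a$ is good, then
$$\operatorname{dist}(p,N)<r\ \text{ for }p\in B(a,4L),\qquad N(B(p,2r))\le m\ \text{ for }p\in B(a,3L).\tag{1}$$

**Lemma 2.** *Let $a$ be good.*

*(i) The edges of $G$ meeting $B(a,2L)$ have length at most $2r$, and there are at most $(Mm)^{2d+2}$ of them.*

*(ii) The ball $B(a,L)$ contains a vertex of $G$. Any two vertices in $B(a,2L)$ are joined by a path of $G$ inside $B(a,3L)$.*

*Proof.* Call a closed ball *empty* if its interior misses $N$. An empty ball containing a point $p\in B(a,3L)$ has radius less than $r$. Otherwise, shrinking it towards $p$ gives an empty ball of radius $r$ centred in $B(a,4L)$, contrary to (1).

Let $S$ be the set of nuclei whose cells meet $B(a,2L)$. By (1), $S\subset B(a,2L+r)$. If $x\in S$ and $p\in\operatorname{Vor}(x)$, then $B(p,|p-x|)$ is empty and contains $x$. Hence
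$$|p-x|<r\qquad\text{for all }x\in S,\ p\in\operatorname{Vor}(x).\tag{2}$$
In particular, these cells are convex polytopes contained in $B(a,3L)$.

(i) For Voronoi edges, the length bound follows from (2). For Delaunay and Gabriel edges, it holds because they are chords of empty balls. Each endpoint of such an edge is either a point of $N\cap B(a,4L)$ or the circumcentre of $d+1$ affinely independent points of this set. Since $N(B(a,4L))\le Mm$, the bound on the number of edges follows.

(ii) By (2), a cell containing $a$ lies in $B(a,2r)\subset B(a,L)$, and it contains a vertex of $G$.

The finitely many closed cells of $S$ cover the connected set $B(a,2L)$, and each of them meets it. So any two of them are linked by a sequence of such cells in which consecutive cells intersect.

Two intersecting cells meet in a common face, so they share a vertex. The graph of a convex polytope is connected. This proves (ii) for the Voronoi skeleton.

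For the other two graphs, (2) shows that it suffices to join distinct $x,y\in S$ with $|x-y|<2r$. A *chain* is a finite sequence in $N$ whose consecutive terms are distinct. Its *cost* is the sum of the squares of its step lengths. Erasing a loop strictly lowers the cost.

*Claim: a chain that starts at $x$ and costs less than $4r^2$ stays in $B(x,4mr)\subset B(a,3L)$.*

Cut the chain into successive stages, where a stage starting at $p$ is completed on first leaving $B(p,2r)$. Every step is shorter than $2r$, so a stage stays within $4r$ of its starting point. Thus the first $m$ stages lie in $B(x,4mr)$. If one of these is completed, then by (1) its loop erasure has at most $m$ steps. Their total length exceeds $2r$, so by Cauchy–Schwarz the stage costs more than $4r^2/m$. Hence fewer than $m$ stages are completed, which proves the claim.

The one-step chain from $x$ to $y$ costs less than $4r^2$. By the claim and loop erasure, cheapest chains from $x$ to $y$ exist, are finite in number, and lie in $B(a,3L)$. Choose one with the most steps, and let $pq$ be one of its steps.

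If the closed ball with diameter $[p,q]$ contained a third point $w\in N$, then
$$|p-w|^2+|w-q|^2\le|p-q|^2.$$
Inserting $w$ would give a cheapest chain with more steps. So there is no such point, and $pq$ is a Gabriel edge. It is also a Delaunay edge, because all points of the bisecting hyperplane close to $(p+q)/2$ belong to both cells. ∎

Under (H₁), a union bound shows that each point is bad with probability at most
$$\varepsilon(s):=M\delta(s),$$
which is negligible. Write $\rho(e)=\operatorname{dist}(0,e)$.

**Lemma 3.** *Assume (H₁). Almost surely, $G$ is connected and every bounded set meets only finitely many edges and vertices. If $h:[0,\infty)\to[0,\infty)$ is decreasing and $\int_{\mathbb R^d}h(|x|)\,dx<\infty$, then*
$$\sum_e(1+|e|^2)\,h(\rho(e))<\infty\quad\text{almost surely.}\tag{3}$$

*Proof.* By Borel–Cantelli, the origin is good at all large scales. Lemma 2 then gives the first assertion.

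For $z\in\mathbb Z^d$, let $X_z$ be the sum of $1+|e|^2$ over the edges meeting $z+[0,1]^d$. By Lemma 2(i), there is $\kappa=\kappa(d)$ such that $X_z\le s^\kappa$ whenever $z$ is good at scale $s$. Thus $\mathbb P(X_z>s^\kappa)\le\varepsilon(s)$ for all $s\ge2$, and so $\sup_z\mathbb EX_z<\infty$. The sum in (3) is at most
$$\sum_zX_z\,h\big((|z|-\sqrt d)^+\big),$$
which has finite expectation. ∎

## 4. Recurrence

*Proof of Theorem B(1).* Let $F(t)=\log\log(3+t)$. By Lemma 3, $f(x)=F(|x|)$ is a proper function on the vertices. Since $F'$ is decreasing, $|df(e)|\le|e|\,F'(\rho(e))$. Therefore
$$\mathcal E(f)\le(\sup C)\sum_e|e|^2h(\rho(e)),\qquad h(t)=\frac1{(3+t)^2\log^2(3+t)}.$$
The function $h(|x|)$ is integrable on $\mathbb R^2$, so the sum is almost surely finite by (3). Lemma 1 gives recurrence. ∎

## 5. Transience

Let $d\ge3$ and assume (H). Suppose $a_1,\dots,a_n$ are at mutual distances at least $9L$. Grid cubes meeting different balls $B(a_i,4L)$ are then at distance at least $L-2r\ge s$. A union bound over the choice of one cube for each ball gives
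$$\mathbb P(a_1,\dots,a_n\text{ are all bad})\le\varepsilon(s)^n.\tag{4}$$

Consider the planar wedge
$$W=\{(i,j)\in\mathbb Z^2:\ i\ge0,\ |j|\le i^{1/5}\}.$$
Given orthonormal vectors $u,v\in\mathbb R^d$, place the site $w=(i,j)$ at $a_w=L(iu+jv)$. Call $w\in\mathbb Z^2$ *open* if $w\in W$ and $a_w$ is good, and *closed* otherwise. Let $A_s(u,v)$ be the event that the origin lies in an infinite nearest-neighbour open cluster.

**Lemma 4.** *As $s\to\infty$, $\mathbb P(A_s(u,v))\to1$ uniformly in $(u,v)$.*

*Proof.* For $i\ge0$, let $n_i$ be the $\ell^\infty$-distance from $(i,0)$ to $\mathbb Z^2\setminus W$. Then $n_0=1$ and $n_i\ge\max\{1,i^{1/5}/2\}$.

If $A_s(u,v)$ fails, then for some $i\ge0$ there is a self-avoiding $*$-path of $n_i$ closed sites starting at $(i,0)$. Indeed, if the origin is closed, take $i=0$. Otherwise, take the beginning of the path given by planar duality, which starts on the positive half-axis and ends outside $W$.

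These $n_i$ sites lie in $W$, so the corresponding points $a_w$ are bad. At least $n_i/81$ of the sites are congruent modulo $9\mathbb Z^2$, and (4) applies to them. There are at most $8^{n_i}$ possible paths from $(i,0)$. Hence, for large $s$,
$$\mathbb P\big(A_s(u,v)^c\big)\le\sum_{i\ge0}\big(8\,\varepsilon(s)^{1/81}\big)^{n_i}.$$
The right side tends to $0$ by dominated convergence. ∎

*Proof of Theorem B(2).* Let $\sigma$ be the rotation-invariant probability measure on orthonormal pairs $(u,v)$. By Lemma 4 and Fubini's theorem, the probability that
$$\sigma\{(u,v):A_s(u,v)\text{ holds}\}>0\tag{5}$$
tends to $1$ as $s\to\infty$. So almost surely (5) holds for some $s$.

Since $d\ge3$, we have $8(d-1)/5>d$. Hence (3) gives, almost surely,
$$\sum_e(1+\rho(e))^{-8(d-1)/5}<\infty.\tag{6}$$
Fix $N$ and $s$ satisfying (5), (6) and the first assertion of Lemma 3. From now on only $(u,v)$ is random, and constants may depend on $s$ and $d$.

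Let $T(u,v)$ be the set of edges contained in one of the balls $B(a_w,3L)$, $w\in W$. Put
$$p(e)=\sigma\{(u,v):e\in T(u,v)\}.$$
Note that $p(e)=0$ if $|e|>6L$.

Let $x$ be the point of $e$ nearest to the origin. If $e\subset B(a_{(i,j)},3L)$ with $(i,j)\in W$, then $Li\le|x|+3L$, and so
$$\operatorname{dist}(x,\mathbb Ru)\le3L+Li^{1/5}\le c\,(1+|x|)^{1/5}.$$
For $|x|\ge1$, this confines the uniform unit vector $u$ to two spherical caps of radius $O(|x|^{-4/5})$. Thus $p(e)\le c'(1+\rho(e))^{-4(d-1)/5}$, and (6) gives $\sum_ep(e)^2<\infty$.

Now let $f\ge0$ have finite energy. Since $C$ is bounded away from zero on edges of length at most $6L$, Cauchy–Schwarz gives
$$\int\sum_{e\in T(u,v)}|df(e)|\,d\sigma=\sum_ep(e)|df(e)|\le\Big(\sum_ep(e)^2\Big)^{1/2}\Big(\sum_{|e|\le6L}|df(e)|^2\Big)^{1/2}<\infty.$$
By (5), we can therefore choose $(u,v)$ such that $A_s(u,v)$ holds and
$$K:=\sum_{e\in T(u,v)}|df(e)|<\infty.$$

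Take an infinite self-avoiding nearest-neighbour path $w_0,w_1,\dots$ of open sites. By Lemma 2(ii), each ball $B(a_{w_n},L)$ contains a vertex $x_n$. Both $x_n$ and $x_{n+1}$ lie in $B(a_{w_n},2L)$, so the same lemma joins them by edges of $T(u,v)$. Hence every $x_n$ is joined to $x_0$ by a simple path in $T(u,v)$, and $f(x_n)\le f(x_0)+K$.

Since $|x_n|\to\infty$, the function $f$ is not proper. So there is no proper function of finite energy, and Lemma 1 gives transience. ∎

## 6. Theorem A and the examples

Both kinds of conductance in Theorem A(2) satisfy the condition of Theorem B(2). It remains to check (H₁) and (H).

**The general hypotheses.** By stationarity, (V) and (D), a cube of large side $s$ is defective with probability at most $2\exp(-cs^d)$ for some $c>0$. This gives (H₁), on setting $\delta(s)=1$ for small $s$.

Under (FR), cubes at mutual distances at least $s\ge k$ carry independent configurations, so (H₁) implies (H). This proves parts 1 and 2 of Theorem A. The same argument covers the non-stationary variant in [15, Remark 3], where (V) and (D) hold uniformly over translates.

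**Poisson and Matérn processes.** We show that (H) holds whenever $N$ is stationary, satisfies (FR), is not almost surely empty, and $Y=N([0,1]^d)$ has finite moments of all orders.

A large cube $Q$ of side $s$ contains at least $cs^d$ unit cubes at mutual distances at least $k$. It is also a union of $s^d$ unit cubes. Therefore
$$\mathbb P(Q\text{ is defective})\le\mathbb P(Y=0)^{cs^d}+s^d\,\mathbb P(Y>s).$$
Since $\mathbb P(Y=0)<1$, this is negligible. So (H₁) holds, and (FR) gives (H).

A homogeneous Poisson process clearly has these properties. The Matérn processes are built from one as follows.

- A *hardcore process* deletes every Poisson point that has another point within distance $R$ (type I), or another point within distance $R$ carrying a smaller independent uniform mark (type II). Here $Y$ is at most a Poisson variable.
- A *cluster process* replaces each Poisson point by an independent homogeneous Poisson sample in the ball of radius $R$ around it. Here $Y$ is at most a sum of a Poisson number of independent, identically distributed Poisson variables.

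In each case $Y$ has all moments, and the process is stationary, has positive intensity, and satisfies (FR) with $k=3R$. So (H) holds.

**Determinantal processes.** As in [15], let $N$ be a stationary determinantal process of intensity $\lambda>0$, with a self-adjoint, locally trace class kernel. For compact $A$, the count $N(A)$ is distributed as a sum of independent Bernoulli variables [10, Theorem 7]. Its mean is $\lambda\operatorname{vol}(A)$, so
$$\mathbb P(N(A)=0)\le\exp(-\lambda\operatorname{vol}A),\qquad\mathbb E\exp(N(A))\le\exp(2\lambda\operatorname{vol}A).$$

Apply this to a union of $\ell$ disjoint cubes of side $s\ge3\lambda$. They are all empty with probability at most $\exp(-\lambda\ell s^d)$. By Markov's inequality, they all contain more than $s^{d+1}$ points with probability at most
$$\exp(2\lambda\ell s^d-\ell s^{d+1})\le\exp(-\lambda\ell s^d).$$

If $n$ disjoint cubes are all defective, then some $\lceil n/2\rceil$ of them are defective in the same way. This has probability at most
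$$2^{n+1}\exp(-\lambda ns^d/2)\le\big(4\exp(-\lambda s^d/2)\big)^n.$$
Thus (H) holds in every dimension. This completes the proof of Theorem A, and extends its transience statement to stationary determinantal processes. ∎
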